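\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bT}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\Ht}{\widehat H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
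\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}

\title[Endotrivial modules for finite reductive groups]{The lattice of torsion free endotrivial modules for finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the torsion free part of the group of endotrivial modules, as an explicit lattice, for every finite group of Lie type and every characteristic. The groups for which this lattice has rank at least two include three infinite families that are missing from the classification of Carlson, Grodal, Mazza and Nakano. The lattices come from a local formula that is valid for all finite groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, and let $k$ be an algebraically closed field whose characteristic $\ell$ divides $|G|$. The \emph{endotrivial} $kG$-modules are the finitely generated modules $M$ for which $M\otimes_kM^*$ is stably isomorphic to $k$. Their stable isomorphism classes form a finitely generated abelian group $T(G)$, and $TF(G)$ denotes the quotient of $T(G)$ by its torsion subgroup. There are two basic questions about $TF(G)$: what is its rank, and what are its generators? Carlson, Grodal, Mazza and Nakano \cite{CGMN} address the first for finite groups of Lie type. The second was studied in \cite{CMT} and is listed as a problem in \cite{Maz2}. In this paper we correct the answer to the first question and answer the second, for all finite groups of Lie type.

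We first explain the form of the answer. Write $\CA(G)$ for the poset of nontrivial elementary abelian $\ell$-subgroups of $G$. Inclusion and conjugacy generate an equivalence relation on its noncyclic members. We call the equivalence classes $X_1,\dots,X_n$ the \emph{components}, and put $n(G)=n$. An endotrivial module restricts on all members of $X_i$ to the same syzygy $\Omega^{\tau_i}k$, and the vector $\tau=(\tau_1,\dots,\tau_n)$ is its \emph{type}.

\begin{thm}[{\cite{Alp}, \cite[Theorem 3.1]{CMN}, \cite{CMT}}]\label{thm:dict}
The type embeds $TF(G)$ in $\Z^{n(G)}$ as a subgroup of finite index. All elementary abelian $\ell$-subgroups of rank at least $3$ lie in a single component. Every other component is a conjugacy class of maximal elementary abelian $\ell$-subgroups of rank $2$.
\end{thm}

We regard $TF(G)$ as a sublattice of $\Z^n$ in this way. The type of $\Omega k$ is $(1,\dots,1)$, so $\Omega k$ generates $TF(G)$ if $n\le1$. Put
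\[
\Delta_n(m)=\{\tau\in\Z^n\mid \tau_i\equiv\tau_j \pmod m\text{ for all }i,j\}.
\]

\begin{defn}\label{def:lie}
A \emph{finite group of Lie type} in characteristic $p$ is a group $G=\bG^F$, where $\bG$ is a connected reductive group in characteristic $p$ and $F$ is an endomorphism some power of which is a standard Frobenius map.

A \emph{factor} of $\bG$ is the product $\bH$ of an $F$-orbit of simple normal subgroups of $[\bG,\bG]$. It is \emph{active} if $\ell$ divides $|\bH^F|$. We write $L=L(\bH)$ for the image in $G$ of $\bH_{sc}^F$, where $\bH_{sc}$ is the simply connected cover, and $D$ for the Sylow $\ell$-subgroup of $Z(G)=Z(\bG)^F$. We consider the following condition on $\bH$:
\begin{equation}\tag{$*$}
Z(\bH)\subseteq\{c^{-1}F(c)\mid c\in Z(\bG),\ c^\ell=1\}.
\end{equation}
\end{defn}

Below, $q$ and $q_i$ are powers of $p$. The group $\GL^\eps_r(q)$ is $\GL_r(q)$ for $\eps=1$ and $\GU_r(q)$ for $\eps=-1$. An equation such as $L=\Sp_4(q)$ means that $\bH_{sc}^F=\Sp_4(q)$ and that this group maps injectively to $G$. Our main theorem is as follows.

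\begin{Th}\label{thm:A}
Let $G$ be a finite group of Lie type in characteristic $p$. Then $TF(G)$ has rank at least $2$ if and only if $G$ is on the list below. For a suitable numbering of the components, $TF(G)$ is then the lattice indicated.
\begin{enumerate}
\item $\ell\ne p$ and $G\cong H\times K$ with $\ell\nmid|K|$, where one of the following holds.
\begin{enumerate}
\item $\ell$ is odd and $H=\PGL_\ell^\eps(q)$ with $\ell\mid q-\eps$. Then
\[
TF(G)=\{\tau\in\Delta_3(2\ell)\mid\tau_1\equiv\tau_2\pmod{2\ell(\ell-1)}\},
\]
except that $TF(G)=\Delta_3(6)$ for $H=\PGU_3(2)$.
\item $\ell=3$ and $H={}^3D_4(q)$. Then $TF(G)=\Delta_2(12)$.
\item $\ell=2$ and $H=\PGL_2(q)$. Then $TF(G)=\Delta_2(2)$.
\end{enumerate}
\item $\ell\ne p$, the group $D$ is cyclic and nontrivial, and one of the following holds.
\begin{enumerate}
\item There is exactly one active factor, it satisfies $(*)$, $L=\SL_\ell^\eps(q)$ with $\ell\mid q-\eps$, and $|D|>2$. Then $TF(G)=\Delta_2(2\ell)$.
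\item $\ell=2$, there is exactly one factor, it satisfies $(*)$, $L=\Sp_4(q)$, and $|D|=2$. Then $TF(G)=\Delta_2(8)$.
\item $\ell=2$, there are exactly two factors, $L_i=\SL_2(q_i)$ for $i=1,2$, and exactly one of $C_G(L_1)$ and $C_G(L_2)$ has a unique involution. Then $TF(G)=\Delta_2(8)$.
\end{enumerate}
\item $\ell=p$, there is exactly one factor, and $G/Z(G)$ is one of the following.
\begin{enumerate}
\item $\PSL_3(2)$, with $p=2$. Then $TF(G)=\Delta_2(2)$.
\item $\PGL_3(p)$ with $p$ odd, where $n=3$, or $\PSL_3(p)$ with $3\mid p-1$, where $n=5$. Then $TF(G)=\Delta_n(2p)$ if $L=\SL_3(p)$, and otherwise
\[
TF(G)=\{\tau\in\Delta_n(2p)\mid\tau_1\equiv\tau_2\pmod{6p}\}.
\]
\item $\PSU_3(p)$ with $p$ odd and $3\mid p+1$. Then $TF(G)=\Delta_3(2p)$.
\item $\PSp_4(p)$ or $\SO_5(p)$ with $p\ge5$, or $G_2(p)$ with $p\ge7$. Then $TF(G)=\Delta_2(2p)$.
\end{enumerate}
\end{enumerate}
\end{Th}

A basis can be read off in each case. In (1a) with $q>2$, for instance, it consists of $\Omega k$ and modules of types $(0,2\ell(\ell-1),0)$ and $(0,0,2\ell)$.

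According to \cite[Theorem A]{CGMN}, the rank exceeds one only in cases (1) and (3). That statement is incorrect: each of (2a), (2b) and (2c) occurs for infinitely many groups. Example~\ref{exa:two} covers the last two families. The following example of the first exists for every prime $\ell$ and can be checked directly.

\begin{exa}\label{exa:one}
Let $\ell\mid q-1$, and let $G=\GL_\ell(q)\cdot\F_{q^\ell}^\times$ be the subgroup of $\GL_\ell(q^\ell)$ generated by $\GL_\ell(q)$ and the scalars. By Lang's theorem, $G=\bG^F$ for $\bG=(\GL_\ell\times\bT)/\bG_m$, where $\bT$ is the Weil restriction of $\bG_m$ from $\F_{q^\ell}$ to $\F_q$.

Choose $a\in\F_q^\times$ that is not an $\ell$th power. Let $\alpha\in\F_{q^\ell}$ be a root of $t^\ell-a$, and let $u\in\GL_\ell(q)$ be the companion matrix of this polynomial. Then $x=\alpha^{-1}u$ has order $\ell$, and $C_G(x)=\F_q[u]^\times\cdot\F_{q^\ell}^\times$ is abelian on two generators. So $x$ and a scalar of order $\ell$ generate a maximal elementary abelian subgroup of rank $2$. This subgroup is not $G$-conjugate to a diagonal one, because $u$ has no eigenvector in $\F_q^\ell$. Hence $n(G)\ge2$. However, $\ell$ divides $|Z(G)|$, so $G$ is not as in (1).
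\end{exa}

The gap in \cite{CGMN} is in Section~8, in the passage from simple to reductive groups. There the elementary abelian subgroups of $G$ are identified with those of a section of a general linear, unitary or conformal group. This can fail when $F$ does not act semisimply on the $\ell$-torsion of $Z(\bG)$. The theorems of \cite{CGMN} for simple $\bG$ are not affected, and we use them.

The lattices in Theorem~\ref{thm:A} come from a result on arbitrary finite groups. Suppose that $n(G)\ge2$, and let $S$ be a Sylow $\ell$-subgroup. Its center has a unique subgroup $Z$ of order $\ell$. Put $N=N_G(Z)$, and let $\chi\colon N\to\F_\ell^\times\le k^\times$ describe the action of $N$ on $Z$. Call $\tau\in\Z^n$ \emph{admissible} if there is an endotrivial $kS$-module that restricts to $\Omega^{\tau_i}k$ on every subgroup of $S$ in $X_i$, for all $i$.

Let $Y_i$ be the set of nontrivial subgroups of members of $X_i$. A \emph{coherent family} on $Y_i$ is a conjugation invariant family of characters $\psi_Q\colon N_G(Q)\to k^\times$, for $Q\in Y_i$, such that $\psi_Q$ and $\psi_{Q'}$ agree on $N_G(Q)\cap N_G(Q')$ whenever $Q\le Q'$. Let $\Lambda_i\le\Hom(N,k^\times)$ be the group of characters $\psi_Z$ that occur in such families.

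\begin{Th}\label{thm:B}
Let $G$ be any finite group with $n=n(G)\ge2$.
\begin{enumerate}
\item If $\ell=2$, then $TF(G)$ consists of all admissible vectors.
\item If $\ell$ is odd, then
\[
TF(G)=\Big\{\tau\in\Delta_n(2\ell)\ \Big|\ \bigcap_{i=1}^n\chi^{(\tau_i-\tau_1)/2}\Lambda_i\ne\emptyset\Big\}.
\]
\item Suppose that $X_i$ is the class of a maximal elementary abelian subgroup $E>Z$ of rank $2$. Put $Q=E$ if $E$ contains a conjugate of $Z$ other than $Z$. Otherwise let $Q$ be any complement to $Z$ in $E$. Then $\Lambda_i$ consists of the characters of $N$ that are trivial on
\[
K_E=N\cap O^{\ell'}(N_G(Q)).
\]
\end{enumerate}
\end{Th}

In particular, for odd $\ell$ and $e=|N:C_G(Z)|$ we have
\begin{equation}\label{eq:bounds}
\Delta_n(2\ell(\ell-1))\ \le\ \Delta_n(2\ell e)\ \le\ TF(G)\ \le\ \Delta_n(2\ell).
\end{equation}
Theorem~\ref{thm:A}(1a) shows that the modulus $2\ell(\ell-1)$ is optimal for every odd $\ell$. It also shows that the index of $TF(G)$ in the group of admissible vectors can be arbitrarily large.

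We now describe earlier work on generators. Carlson and Th\'evenaz \cite{CT2} found them for $\ell$-groups, and Mazza \cite{Maz1} for groups with a normal Sylow subgroup. Further special cases are in \cite{CMN,CMT}. The lines (1c), (3a) and (3c), where the Sylow subgroup is dihedral or has trivial intersections, are essentially known from these papers. Balmer \cite{Bal} described the image of $T(G)\to T(S)$ as the kernel of a map to a \v Cech cohomology group, and his descent theorem produces our modules. Our use of Symonds' theorem follows Grodal's treatment of the torsion subgroup \cite{Gro}.

The closest work is the obstruction theory of Barthel, Grodal and Hunt \cite{BGH}. We have not been able to consult it and describe it from memory. It expresses the obstruction to extending a module from $S$ through compatible characters of local subgroups, finds no obstruction for $\ell=2$, and treats $\SL_3(p)$ and $\PSL_3(p)$, including the index $3$ seen in (3b). We therefore claim no priority for Proposition~\ref{prop:crit}, Theorem~\ref{thm:B}(1) or Theorem~\ref{thm:A}(3b), although we prove them here. To our knowledge, the families (2), the completeness of the corrected list, the lattices in (1a), (1b) and (3d), and the explicit formulas in Theorem~\ref{thm:B}(2),(3) are new.

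\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote and sets up notation. Theorem~\ref{thm:B} is proved in Section~\ref{sec:extend}. Sections~\ref{sec:nocenter}--\ref{sec:two} treat $\ell\ne p$: first with $D=1$, and then with $D\ne1$ for odd $\ell$ and for $\ell=2$. Section~\ref{sec:defining} treats $\ell=p$ and concludes the proof of Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a Sylow $\ell$-subgroup of $G$, and isomorphisms of modules are stable isomorphisms. An elementary abelian subgroup is called \emph{maximal} if it is maximal in $\CA(G)$. We write $\tau(A)=\tau_i$ for $A\in X_i$. By Sylow's theorem, $n(G)=n(G/K)$ for a normal $\ell'$-subgroup $K$, and $n(G)\le n(H)$ for a subgroup $H$ of index prime to $\ell$.

\begin{lemma}\label{lem:local}
Let $G$ be a finite group with $n(G)\ge2$.
\begin{itemize}
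\item[(a)] $Z(S)$ is cyclic. Its subgroup $Z$ of order $\ell$ lies in every nontrivial normal subgroup of $S$, and belongs to every $Y_i$.
\item[(b)] A subgroup of order $\ell$ that is not conjugate to $Z$ belongs to exactly one $Y_i$.
\item[(c)] If $E>Z$ is maximal of rank $2$, then one of the following holds.
\begin{itemize}
\item[$(\alpha)$] $Z$ is the only conjugate of $Z$ in $E$. Then $N_G(E)\le N$, and $N_G(E)$ is transitive on the complements to $Z$ in $E$.
\item[$(\beta)$] $O^{\ell'}(N_G(E))$ induces $\SL(E)$ on $E$. Then $\chi(K_E)=\F_\ell^\times$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_0$ be the largest elementary abelian subgroup of $Z(S)$. Every $A\in\CA(S)$ satisfies $A\le AZ_0\ge Z_0$. This gives (a).

For (b), let $C$ be such a subgroup. Choose a Sylow subgroup $R$ of $C_G(C)$ and a Sylow subgroup $S'\ge R$ of $G$, and let $Z'$ be the conjugate of $Z$ in $Z(S')$. A noncyclic $A>C$ is $C_G(C)$-conjugate to a subgroup $A'$ of $R$. Then $A'\le A'Z'\ge CZ'$, so $A$ lies in the component of the noncyclic group $CZ'$.

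For (c), let $Z'\le E$ be any conjugate of $Z$. As $E\le C_G(Z')$, it lies in a Sylow subgroup $S'$ of $G$ that centralizes $Z'$. By (a), $C_{S'}(E)<S'$. By maximality, $E$ is characteristic in $C_{S'}(E)$. Hence $N_{S'}(E)>C_{S'}(E)$, and an $\ell$-element of $N_G(E)$ acts on $E$ as a transvection fixing $Z'$. A transvection permutes transitively the lines that it does not fix, and two transvections with different fixed lines generate $\SL(E)$.
\end{proof}

If $n(G)\ge2$, then $G$ has a maximal elementary abelian subgroup of rank $2$. Theorems of Glauberman--Mazza \cite{GM} and MacWilliams \cite{McW} therefore give the following bounds; see \cite[Theorem 2.3]{CGMN}.

\begin{thm}\label{thm:rank}
Suppose that $n(G)\ge2$. If $\ell$ is odd, then $\rk_\ell(G)\le\ell$. If $\ell=2$, then every section of $G$ has $2$-rank at most $4$.
\end{thm}

Next we recall the results of Carlson and Th\'evenaz on $\ell$-groups.

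\begin{thm}\label{thm:CT}
Let $P$ be a nontrivial finite $\ell$-group.
\begin{itemize}
\item[(a)] \textup{\cite{CT1,CT3}} An element of $T(P)$ is determined by its restrictions to the subgroups of $\ell$-rank $1$ and to the elementary abelian subgroups of rank $2$.
\item[(b)] \textup{\cite{CT2}} Suppose that $n(P)=r+1\ge2$. Apart from one distinguished component, the components are the classes of maximal elementary abelian subgroups $E_1,\dots,E_r$ of rank $2$ with the following properties. We have $E_j=C_j\times Z$ and $C_P(C_j)=C_j\times R_j$, with $R_j$ cyclic or generalized quaternion. Let $m_j$ be $1$, $2$ or $4$ according as $R_j$ has order $2$, is cyclic of larger order, or is quaternion. Let $I_j$ be the kernel of the augmentation $k[P/C_j]\to k$. Then $(\Omega^{-1}k\otimes I_j)^{\otimes m_j}$ has an endotrivial summand $W_j$, whose type is $-m_j\ell$ at $E_j$ and $0$ on the other components. The modules $\Omega k,W_1,\dots,W_r$ form a basis of $T(P)$.
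\end{itemize}
\end{thm}

\begin{lemma}\label{lem:adm}
Let $G$ be a finite group with $n=n(G)\ge2$.
\begin{itemize}
\item[(a)] For every endotrivial $kS$-module $W$ there is an integer $a$ such that $W|_R\cong\Omega^ak$ for all $R\le S$ of $\ell$-rank $1$.
\item[(b)] If $\ell$ is odd, the admissible vectors form $\Delta_n(2\ell)$.
\item[(c)] If $\ell=2$ and $n=2$, there is a maximal four-group $E$ with the following property. The admissible vectors form $\Delta_2(2)$, $\Delta_2(4)$ or $\Delta_2(8)$, according as a Sylow $2$-subgroup of $C_G(E)$ is $E$, is abelian and larger than $E$, or is nonabelian.
\end{itemize}
\end{lemma}

\begin{proof}
Since $n(S)\ge n$, Theorem~\ref{thm:CT}(b) applies to $S$, and (b) follows at once.

For (a) it suffices to show that $W_j|_R\cong k$. If $R$ acts freely on $S/C_j$, then $I_j|_R\cong\Omega k$, and the claim holds. Otherwise we may assume that $C_j\le R$. Then $R\le C_j\times R_j$, which forces $R=C_j$. So $W_j|_R\cong\Omega^{-m_j\ell}k\cong k$, because $m_j\ell$ is even.

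For (c), let $X$ be the component of $G$ that does not contain the distinguished component of $S$. All its members have rank $2$, so $X$ is the class of a maximal four-group $E$. A vector is admissible exactly when $2m_j$ divides $\tau_1-\tau_2$ for all $E_j\in X$. The corresponding groups $C_S(E_j)$ embed in a Sylow subgroup of $C_G(E)$, and one of them is isomorphic to it. This determines the largest $m_j$.
\end{proof}

From \cite{CGMN} we use the computation of $n(G)$ for simple algebraic groups.

\begin{thm}[{\cite[Theorems 3.1, 6.1 and 7.1]{CGMN}}]\label{thm:simple}
Let $G=\bG^F$ with $\bG$ simple. Then $n(G)\le1$, with exactly the following exceptions.
\begin{itemize}
\item[(a)] Let $\ell\ne p$. Then $n(G)=3$ for $\PGL^\eps_\ell(q)$ with $\ell$ odd and $\ell\mid q-\eps$. Also $n(G)=2$ for $\PGL_2(q)$ with $\ell=2$, and for ${}^3D_4(q)$ with $\ell=3$.
\item[(b)] Let $\ell=p$. Then $n(G)=5$ for $\SL_3(p)$ with $3\mid p-1$. For odd $p$, $n(G)=3$ for the other groups $\SL_3(p)$, for $\PGL_3(p)$, and for $\SU_3(p)$ with $3\mid p+1$. Finally, $n(G)=2$ for $\SL_3(2)=\PGL_3(2)$, for $\Sp_4(p)$ and $\SO_5(p)$ with $p\ge5$, and for $G_2(p)$ with $p\ge7$.
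\end{itemize}
\end{thm}

\begin{rem}[Finite reductive groups]\label{rem:lie}
We collect some standard facts; see \cite[Chapters 21--24]{MT}. Let $\bH$ be a factor of $\bG$. The groups $\bH_{sc}^F$ and $\bH_{ad}^F$ are also the fixed point groups of a simply connected and an adjoint simple group. Let $\pi\colon G\to\bH_{ad}^F$ be the projection. Then $\pi(L)\cong L/Z(L)$ is normal in $\bH_{ad}^F$, with abelian quotient of order $d=|Z(\bH_{sc})^F|$. If $\bH$ is active, then $\ell$ divides $|\pi(L)|$. The groups $L(\bH)$ are normal in $G$ and commute with each other, and their centers lie in $Z(G)$.

Let $\bG_1$ be the product of $Z(\bG)^\circ$ and the active factors. Then $G_1=\bG_1^F$ is normal in $G$ of index prime to $\ell$. Suppose that $\bH$ is the only active factor. The commutator map of $\bH Z(\bG)$ factors through an $F$-equivariant map $\bH_{ad}\times\bH_{ad}\to\bH_{sc}$, so $G_1/L$ is abelian. The kernel of $\pi|_{G_1}$ is $Z(\bG_1)^F$, whose Sylow $\ell$-subgroup is $D$. By Lang's theorem, the order of the cokernel of $\pi|_{G_1}$ divides the order of the kernel.
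\end{rem}

\begin{lemma}\label{lem:active}
Let $G$ be a finite group of Lie type with $n(G)\ge2$. Then there is an active factor. If $D=1$, there is only one. If $D\ne1$, then $D$ is cyclic and $Z\le Z(L(\bH))$ for every active factor $\bH$.
\end{lemma}

\begin{proof}
Without an active factor, $S$ would be abelian and $n(G)\le1$. By Lemma~\ref{lem:local}(a), $Z\le L(\bH)$ for every active $\bH$. So two active factors force $Z\le Z(G)$. If $D\ne1$, then $Z\le D\le Z(S)$.
\end{proof}

\section{Extending endotrivial modules from a Sylow subgroup}\label{sec:extend}

In this section $G$ is any finite group with $n(G)\ge2$, and we prove Theorem~\ref{thm:B}. Fix an admissible vector $\tau$, and assume that its entries are even if $\ell$ is odd.

For $C$ of order $\ell$, let $\chi_C\colon N_G(C)\to\F_\ell^\times$ describe the action on $C$. Let $\theta_{C,a}$ be the character by which $N_G(C)$ acts on the line $\Ht^a(C,k)$. It is trivial if $\ell=2$, and it equals $\chi_C^{-a/2}$ if $\ell$ is odd and $a$ is even. The main step is the following.

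\begin{prop}\label{prop:crit}
The vector $\tau$ lies in $TF(G)$ if and only if there is a conjugation invariant family of characters $\varphi_Q\colon N_G(Q)\to k^\times$, for $Q\in\CA(G)$, such that for all $Q<A$ we have, on $N_G(Q)\cap N_G(A)$,
\begin{equation}\label{eq:twisted}
\varphi_A=\begin{cases}\varphi_Q&\text{if $Q$ is noncyclic,}\\ \varphi_Q\,\theta_{Q,\tau(A)}&\text{if $|Q|=\ell$.}\end{cases}
\end{equation}
\end{prop}

For the proof, define a \emph{$\tau$-system} $\CL$ on a subgroup $P\le G$ to consist of the following data.
\begin{itemize}
\item A one-dimensional $k$-vector space $\CL(Q)$ for each $Q\in\CA(P)$.
\item For $Q<A$, an isomorphism $r_{A,Q}$ from $\CL(A)$ to $\CL(Q)$ if $Q$ is noncyclic, and to $\CL(Q)\otimes\Ht^{\tau(A)}(Q,k)$ if $|Q|=\ell$. We require that $r_{A,Q}\,r_{A',A}=r_{A',Q}$ for $Q<A<A'$.
\item An action of $P$ by linear maps $g\colon\CL(Q)\to\CL(gQg^{-1})$ that commutes with the maps $r$. Here $P$ acts on Tate cohomology by conjugation.
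\end{itemize}

Suppose that a $kP$-module $M$ restricts to $\Omega^{\tau(A)}k$ on every noncyclic $A\in\CA(P)$, and to $k$ on every $C\le P$ of order $\ell$. Put
\[
\CL_M(A)=\Ht^{\tau(A)}(A,M),\qquad \CL_M(C)=\Ht^0(C,M).
\]
These spaces are lines. A nonzero element of $\CL_M(A)$ is an isomorphism $\Omega^{\tau(A)}k\to M|_A$, so it restricts nontrivially to every nontrivial subgroup. Restriction, conjugation and the cup product isomorphism $\Ht^0(C,M)\otimes\Ht^a(C,k)\cong\Ht^a(C,M)$ therefore make $\CL_M$ a $\tau$-system. It is functorial in isomorphisms of $M$. By our parity assumption, this construction applies to endotrivial modules of type $\tau$ for $G$ or for $S$.

\begin{lemma}\label{lem:rigid}
Let $\CL$ and $\CL'$ be $\tau$-systems on a nontrivial $\ell$-subgroup $P$. Then they are isomorphic, and the isomorphism is unique up to a scalar.
\end{lemma}

\begin{proof}
The cohomology factors cancel in $\Hom_k(\CL(Q),\CL'(Q))$. So these lines form a $P$-equivariant local system on $\CA(P)$. This poset is contractible, through $Q\le QC\ge C$ for a central subgroup $C$ of order $\ell$. Hence the global sections form a line, and a nonzero section vanishes nowhere. The $\ell$-group $P$ acts trivially on this line, so every section is equivariant.
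\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
If $M$ is an endotrivial $kG$-module of type $\tau$, the characters of the lines $\CL_M(Q)$ satisfy \eqref{eq:twisted}.

Conversely, let $(\varphi_Q)$ be given.

\smallskip\noindent{\sc Step 1:} \emph{There is a $\tau$-system $\CL$ on $G$.}
Choose a $G$-equivariant family of lines $\CL(Q)$ such that $N_G(Q)$ acts on $\CL(Q)$ by $\varphi_Q$. By \eqref{eq:twisted}, we can choose isomorphisms $r_{A,Q}$ on representatives of the orbits of pairs and extend them equivariantly. For $Q<A<A'$, define $c(Q,A,A')\in k^\times$ by
\[
r_{A,Q}\,r_{A',A}=c(Q,A,A')\,r_{A',Q}.
\]
Then $c$ is a $G$-invariant $2$-cocycle on the order complex $|\CA(G)|$. The invariant cochains are the cellular cochains of $|\CA(G)|/G$. This space is contractible by Symonds' theorem \cite{Sym}, combined with \cite{TW}. So $c$ is the coboundary of an invariant $1$-cochain, and rescaling the maps $r$ gives $c=1$.

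\smallskip\noindent{\sc Step 2:} \emph{Descent.}
Let $W$ be an endotrivial $kS$-module of type $\tau$. For $g\in G$, put $S_g=S\cap g^{-1}Sg$, and let ${}^gW$ be the space $W$ with $y\in S_g$ acting as $gyg^{-1}$. By Balmer's theorem \cite[Theorem 1.4]{Bal}, $W$ is stably the restriction of a $kG$-module, provided that there are stable isomorphisms $\sigma_g\colon W|_{S_g}\to{}^gW$ such that
\begin{itemize}
\item[(I)] for $g\in S$, $\sigma_g$ is multiplication by $g$;
\item[(II)] for all $g,h\in G$, $\sigma_{hg}=\sigma_h\sigma_g$ in the stable category of $S_g\cap S_{hg}$.
\end{itemize}
The stable category of the trivial group is zero, so only nontrivial intersections matter.

Use Lemma~\ref{lem:rigid} to identify $\CL_W$ with $\CL|_S$, and suppose that $S_g\ne1$. The modules $W|_{S_g}$ and ${}^gW$ have isomorphic restrictions to noncyclic elementary abelian subgroups, because $\tau$ is $G$-invariant. The same holds for subgroups of rank $1$, by Lemma~\ref{lem:adm}(a). So the two modules are isomorphic, by Theorem~\ref{thm:CT}(a). Their stable endomorphism rings are $k$, so the isomorphism is unique up to a scalar. By Lemma~\ref{lem:rigid}, isomorphisms $W|_{S_g}\to{}^gW$ therefore correspond bijectively to isomorphisms between the associated $\tau$-systems on $S_g$.

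By transport of structure, $\CL_{{}^gW}(Q)=\CL_W(gQg^{-1})=\CL(gQg^{-1})$. Thus the action of $g$ on $\CL$ is an isomorphism between these two $\tau$-systems. Let $\sigma_g$ be the corresponding isomorphism of modules. For $g\in S$, multiplication by $g$ induces the conjugation action on $\CL_W$, which proves (I). The two sides of (II) differ by a scalar, and both induce the action of $hg$ on $\CL$. So they are equal.

We obtain a $kG$-module $M$ with $M|_S\cong W$. It is stably a summand of the module induced from $W$, so it can be taken finitely generated. It is endotrivial because $M|_S$ is, and its type is $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every vector in $TF(G)$ is admissible. For $\ell=2$ the trivial characters satisfy \eqref{eq:twisted}, and (1) follows.

Let $\ell$ be odd. By Lemma~\ref{lem:adm}(b) we may assume that $\tau\in\Delta_n(2\ell)$. After subtracting the type of $\Omega^{\tau_1}k$, we have $\tau_1=0$ and all entries are even. Given a conjugation invariant family $(\varphi_Q)$, define a family $\psi^i$ on $Y_i$ by
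\[
\psi^i_A=\varphi_A\quad(A\in X_i),\qquad \psi^i_C=\varphi_C\,\chi_C^{-\tau_i/2}\quad(|C|=\ell).
\]
Condition \eqref{eq:twisted} says exactly that every $\psi^i$ is coherent. By Lemma~\ref{lem:local}, the sets $Y_i$ cover $\CA(G)$, and any two of them meet in the conjugacy class of $Z$. So coherent families $\psi^1,\dots,\psi^n$ arise from one family $\varphi$ if and only if $\chi^{\tau_i/2}\psi^i_Z$ is independent of $i$. This proves (2).

For (3), note that $N\cap N_G(Q)$ normalizes $E=QZ$. In a coherent family we therefore have $\psi_Z=\psi_E=\psi_Q$ on $N\cap N_G(Q)$. Since $\psi_Q$ is trivial on $O^{\ell'}(N_G(Q))$, the character $\psi_Z$ is trivial on $K_E$.

For the converse, we claim that
\begin{equation}\label{eq:frattini}
N_G(Q)=O^{\ell'}(N_G(Q))\,(N\cap N_G(Q)).
\end{equation}
In case $(\beta)$ this holds because $\SL(E)$ is transitive on lines. In case $(\alpha)$, let $R\ge E$ be a Sylow subgroup of $N_G(Q)$, and let $S'\ge R$ be a Sylow subgroup of $G$. The conjugate of $Z$ in $Z(S')$ lies in $E$ by maximality, so it equals $Z$. Thus $R$ centralizes $E=QZ$, and $E$ is characteristic in $R$. Hence $N_G(R)\le N_G(E)\le N$, and the Frattini argument gives \eqref{eq:frattini}.

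Now let $\lambda$ be a character of $N$ that is trivial on $K_E$. By \eqref{eq:frattini}, its restriction to $N\cap N_G(Q)$ extends to a character $\psi_Q$ of $N_G(Q)$. Put $\psi_Z=\lambda$, and in case $(\alpha)$ put $\psi_E=\lambda|_{N_G(E)}$. This assigns a character to one representative of each conjugacy class in $Y_i$. By Lemma~\ref{lem:local}(c), every proper inclusion in $Y_i$ is conjugate to $Z<E$ or, in case $(\alpha)$, to $Q<E$. So these characters extend by conjugation to a coherent family.
\end{proof}

\section{When $\ell\ne p$ and $\ell$ does not divide $|Z(G)|$}\label{sec:nocenter}

From now on $G$ is a finite group of Lie type. In this section we prove the following theorem and compute the lattices in Theorem~\ref{thm:A}(1a),(1b).

\begin{thm}\label{thm:nocenter}
Suppose that $\ell\ne p$, $D=1$ and $n(G)\ge2$. Then $G=H\times K$, with $H$ and $K$ as in Theorem~\ref{thm:A}(1).
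\end{thm}

\begin{proof}
By Lemma~\ref{lem:active} there is a unique active factor $\bH$. By Remark~\ref{rem:lie}, $\pi$ maps $S$ isomorphically onto a Sylow subgroup of $\bH_{ad}^F$. So $K=\ker\pi$ is an $\ell'$-group, and $n(\pi(G))=n(G)$.

Suppose that $\ell\nmid d$. Then $n(\bH_{sc}^F)=n(\pi(L))\ge n(\pi(G))\ge2$. By Theorem~\ref{thm:simple}, $\ell=3$ and $\bH_{sc}^F={}^3D_4(q)$. Here $d=1$, so $G=L\times K$.

Suppose that $\ell\mid d$. We claim that $\bH_{ad}^F=\PGL_\ell^\eps(q)$ with $\ell\mid q-\eps$. The subgroup $\pi(G)$ is normal of $\ell'$-index in $\bH_{ad}^F$, so the two groups have the same $\ell$-subgroups. If $\rk_\ell(G)\ge3$, then Theorem~\ref{thm:dict} gives $n(\bH_{ad}^F)\ge2$, and the claim follows from Theorem~\ref{thm:simple}.

Let $\rk_\ell(G)=2$. For odd $\ell$, the condition $\ell\mid d$ forces $\ell\mid q-\eps$, and the type is $A_r^\eps$ with $\ell\mid r+1$ or $E_6^\eps$ with $\ell=3$. For $\ell=2$, the type is $A_r^\eps$ with $r$ odd, $B_r$, $C_r$, $D_r$, ${}^2D_r$ or $E_7$; see \cite[Table 24.2]{MT}. If $r$ is the rank of the root system, then a maximal torus contains $(\Z/\ell)^r$, or $(\Z/2)^{r-1}$ in type ${}^2D_r$ with $r\ge4$. Thus $r\le2$. Type $B_2$ is excluded because $\SO_5(q)$ contains $(\Z/2)^4$. The claim follows.

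Put $H=LS$. It is normal in $G$, because $G_1/L$ is abelian. The group $L\cap K=Z(L)$ has order dividing $d=\ell$, so it is trivial. As $H/L$ is an $\ell$-group, $H\cap K=1$. Finally $\pi(H)=\bH_{ad}^F$, since $\pi(L)$ has index $\ell$. Hence $G=H\times K$.
\end{proof}

\begin{prop}\label{prop:pgl}
Let $G=\PGL_\ell^\eps(q)$, with $\ell$ odd and $\ell\mid q-\eps$. Then $TF(G)$ is the lattice in Theorem~\ref{thm:A}(1a).
\end{prop}

\begin{proof}
In the unitary case we use an orthonormal basis. Let $T_0$ be the image in $G$ of the diagonal matrices. In the group of scalars, which is cyclic of order $q-\eps$, choose $\zeta$ of order $\ell$ and $\gamma$ that is not an $\ell$th power. Let $x$ be the permutation matrix of the standard $\ell$-cycle, and put
\[
b=\diag(1,\zeta,\dots,\zeta^{\ell-1}),\qquad y=\diag(\gamma,1,\dots,1).
\]
We use the same letters for the images in $G$.

We may take $S\le T_0\langle x\rangle$ and $Z=\langle b\rangle$. An element of $N$ permutes the eigenlines of $b$ by an affine map of $\F_\ell$, so $N=T_0\rtimes(\langle x\rangle\rtimes\F_\ell^\times)$. The determinant shows that $T_0/[T_0,x]$ has order $\ell$. Hence every character $N\to k^\times$ is trivial on $T_0\langle x\rangle$, and $\Hom(N,k^\times)=\langle\chi\rangle$ has order $\ell-1$.

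As in \cite[Section 4]{CGMN}, consider
\[
V=\{t\in T_0\mid t^\ell=1\},\qquad E_2=\langle b,x\rangle,\qquad E_3=\langle b,yx\rangle.
\]
Commutators of matrices define a nondegenerate pairing on $E_2$ and on $E_3$, and these groups are self-centralizing by Schur's lemma. The pairing on $V$ is trivial. Moreover, $E_2$ lies in $\PSL_\ell^\eps(q)$ and $E_3$ does not. So $V$, $E_2$ and $E_3$ represent the three components $X_1$, $X_2$ and $X_3$.

The matrices $x$ and $b$ have the same eigenvalues and are conjugate. So $E_2$ is in case $(\beta)$, and $\Lambda_2=1$.

The group $E_3$ meets $\PSL_\ell^\eps(q)$ in $Z$, so it is in case $(\alpha)$. Take $Q=\langle yx\rangle$. The group $K_{E_3}$ centralizes $Q$, normalizes $Z$ and preserves the pairing. It therefore centralizes $Z$, and $\Lambda_3=\langle\chi\rangle$.

To find $\Lambda_1$, let $C=\langle\diag(1,\dots,1,\zeta)\rangle\le V$. Suppose first that $q>2$. Then $q\ge4$, as the odd prime $\ell$ divides $q-\eps$. Let $\psi$ be a coherent family on $Y_1$. The monomial group $T_0\rtimes\mathfrak S_\ell$ normalizes $V$ and contains $N$. So $\psi_V$ extends $\psi_Z$ and is trivial on $T_0$. The perfect group $\SL_2^\eps(q)$ acting on the first two coordinates centralizes $C$. It contains a monomial matrix $w$ that maps to a transposition, and $\psi_V(w)=\psi_C(w)=1$. Hence $\psi_V$ is trivial on $T_0\rtimes\mathfrak S_\ell$, and $\Lambda_1=1$. By Theorem~\ref{thm:B}, a vector $\tau\in\Delta_3(2\ell)$ lies in $TF(G)$ exactly when $\ell-1$ divides $(\tau_2-\tau_1)/2$.

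If $q=2$, then $G=\PGU_3(2)$ and $V$ is maximal of rank $2$. Since $C$ is not conjugate to $Z$, the group $V$ is in case $(\alpha)$. The group $N_G(C)\cong\GU_2(2)$ has order $18$, so $K_V$ is a $3$-group and $\Lambda_1=\langle\chi\rangle$. The intersection in Theorem~\ref{thm:B}(2) is then never empty.
\end{proof}

\begin{prop}\label{prop:3d4}
Let $G={}^3D_4(q)$ and $\ell=3\ne p$. Then $TF(G)=\Delta_2(12)$.
\end{prop}

\begin{proof}
Let $q\equiv\eps\pmod3$. We use the following facts from \cite{DM} and \cite[Table 4.7.3A]{GLS}. The group $G$ has $3$-rank $2$, and it has two classes of subgroups of order $3$, represented by $Z$ and a subgroup $C$. The group $C_G(Z)$ has a central subgroup of odd order $q^2+\eps q+1$ with quotient $\PGL_3^\eps(q)$. The group $C_G(C)$ contains a subgroup $J\cong\SL_2(q^3)$.

It follows that the abelianization of $C_G(Z)$ has odd order. So $1$ and $\chi$ are the only characters of $N$ of $2$-power order.

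Choose $y\in J$ of order $3$, and $w\in J$ that inverts $y$. After conjugating, we may assume that $E_1=C\times\langle y\rangle$ contains $Z$. It is in case $(\alpha)$, so $w$ normalizes $Z$. The only $w$-invariant lines in $E_1$ are $C$ and $\langle y\rangle$. Thus $Z=\langle y\rangle$ and $\chi(w)=-1$. As $J=O^{3'}(J)$, we have $w\in K_{E_1}$, and so $\chi\notin\Lambda_1$.

By Lemma~\ref{lem:local}(b), a member $E_2>Z$ of the other component contains no conjugate of $C$. It is therefore in case $(\beta)$, and $\chi\notin\Lambda_2$.

If $\Lambda_1\cap\chi\Lambda_2$ contained a character, it would contain the $2$-part of that character. But it contains neither $1$ nor $\chi$, so it is empty. Thus $\tau\in\Delta_2(6)$ lies in $TF(G)$ exactly when $(\tau_2-\tau_1)/2$ is even.
\end{proof}

\section{When $3\le\ell\ne p$ and $\ell$ divides $|Z(G)|$}\label{sec:odd}

The purpose of this section is to prove the following.

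\begin{thm}\label{thm:odd}
Suppose that $3\le\ell\ne p$ and $D\ne1$. Then $n(G)\ge2$ if and only if $G$ is as in Theorem~\ref{thm:A}(2a). In that case $TF(G)=\Delta_2(2\ell)$.
\end{thm}

We first determine which elements of order $\ell$ in the adjoint group lift to elements of order $\ell$ in $G$. This is also needed in the next section, so we allow $\ell=2$ for now.

Assume that $D$ is cyclic. Let $\bH$ be a factor such that either $L=\SL_\ell^\eps(q)$ with $\ell\mid q-\eps$, or $\ell=2\ne p$ and $L=\Sp_4(q)$. Let $z$ generate $Z(L)$, which is the subgroup of order $\ell$ in $D$. Write $\iota\colon\bH_{sc}\to\bG$ for the natural map, and put
\[
M=(\bH Z(\bG))^F.
\]
The kernel of $\pi|_M$ is $Z(G)$. If $\bH$ is the only active factor, then $M$ contains every $\ell$-element of $G$.

The group $Z(\bH_{sc})$ is an elementary abelian $\ell$-group. Its $F$-coinvariants have order $\ell$, and we identify them with $\F_\ell$. Let $y\in\bH_{ad}^F$, and choose a lift $g\in\bH_{sc}$. Let $\delta(y)\in\F_\ell$ be the class of $g^{-1}F(g)$. Then $\delta$ is a homomorphism with kernel $\pi(L)$. If $y$ has order $\ell$, then $g^\ell$ is central and independent of the lift, and hence is fixed by $F$. We write $g^\ell=z^{s(y)}$.

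Let $\Gamma=\Gamma(\bH)\le\F_\ell^2$ be the group of pairs $(s,\delta)$ for which there are $c\in Z(\bG)$ and $e\in Z(\bH_{sc})$ of class $\delta$ with
\begin{equation}\label{eq:gamma}
c^\ell=z^s,\qquad c^{-1}F(c)=\iota(e).
\end{equation}

\begin{lemma}\label{lem:lift}
With this notation, the following hold.
\begin{itemize}
\item[(a)] Two elements of $M$ commute if and only if their images under $\pi$ have commuting lifts in $\bH_{sc}$.
\item[(b)] An elementary abelian subgroup $E\le M$ of rank $2$ that contains $z$ is determined by $\pi(E)$, which has order $\ell$.
\item[(c)] An element $y\in\bH_{ad}^F$ of order $\ell$ lifts to an element of order $\ell$ in $M$ if and only if $(s(y),\delta(y))\in\Gamma$.
\item[(d)] We have $(1,0)\in\Gamma$ if and only if $|D|>\ell$. We have $(0,1)\in\Gamma$ if and only if $(*)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
The commutator of the two lifts lies in $\bH_{sc}^F$, on which $\iota$ is injective. This gives (a). For (b), the preimage of $\pi(E)$ in $M$ is abelian of $\ell$-rank $2$.

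Multiplying $c$ by an element of $Z(\bH)=\iota(Z(\bH_{sc}))$ does not change $c^\ell$. So if \eqref{eq:gamma} can be solved for one $e$ of class $\delta$, it can be solved for every such $e$. The preimages of $y$ in $\bH Z(\bG)$ are the elements $\iota(g)c^{-1}$ with $c\in Z(\bG)$. Such an element is $F$-fixed of order $\ell$ exactly when \eqref{eq:gamma} holds with $s=s(y)$ and $e=g^{-1}F(g)$. This gives (c).

Taking $e=1$, we see that $(1,0)\in\Gamma$ exactly when $z$ is an $\ell$th power in $Z(G)$. Finally, $(*)$ says that \eqref{eq:gamma} can be solved with $s=0$ for every $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
{\sc Step 1:} \emph{If $n(G)\ge2$, then $D$ is cyclic, there is only one active factor, and $L=\SL_\ell^\eps(q)$ with $\ell\mid q-\eps$.}

By Lemma~\ref{lem:active}, $D$ is cyclic and $\ell$ divides $|Z(L)|$ for every active factor. So $L$ is a central quotient of $\SL_r^\eps(q)$ with $\ell\mid\gcd(r,q-\eps)$, or of $E_6^\eps(q)_{sc}$ with $\ell=3$ dividing $q-\eps$. Its $\ell$-rank is at least $r-2$ in the first case, and at least $5$ in the second. Since $2\ell-2>\ell$, Theorem~\ref{thm:rank} leaves only $L=\SL_\ell^\eps(q)$.

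Suppose that there are two such groups $L_1$ and $L_2$. Each $S\cap L_i$ is noncyclic and normal in $S$. As $\ell$ is odd, it contains a subgroup $U_i\cong(\Z/\ell)^2$ that is normal in $S$ \cite[III.7.5]{Hup}. These subgroups commute and meet in $Z$. So $U=U_1U_2$ is elementary abelian of rank $3$, and $[U,S]\le Z$. Let $E=\langle Z,x\rangle\le S$ be maximal of rank $2$. Then $C_U(x)$ has rank at least $2$, and it lies in $E$ by maximality. Thus $E<U$, a contradiction.

\smallskip\noindent{\sc Step 2:} \emph{Under the conclusions of Step 1, $n(G)=2$ if $(*)$ holds, and $n(G)=1$ otherwise.}

Since $z$ is central, every component contains a group $E=\langle z,x\rangle$ of rank $2$. Let $u\in\GL_\ell^\eps(q)$ lift $\pi(x)$. Then $u^\ell$ is a scalar $a$. Let $V$ be the group of diagonal matrices in $L$ of order dividing $\ell$. It has rank $\ell-1\ge2$.

Suppose that $a$ is an $\ell$th power in the group of scalars. We may then assume that $u^\ell=1$, and $u$ is $L$-conjugate to a diagonal matrix. So $E$ centralizes a conjugate of $V$, and lies in the component of $V$.

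Suppose that $a$ is not an $\ell$th power. Then $u$ has irreducible characteristic polynomial $t^\ell-a$, and its centralizer is cyclic. By Lemma~\ref{lem:lift}(a), $C_M(x)/Z(G)$ is cyclic, so $E$ is maximal. As $\det u=a$, we have $\delta(\pi(x))\ne0$. Thus $E\not\le L$, and $E$ is not in the component of $V$.

Matrices $u$ of this second kind exist; an example is the matrix $yx$ in Proposition~\ref{prop:pgl}. After taking a power and multiplying by a scalar, any two of them have the same characteristic polynomial. So their images generate a single class of subgroups of $\PGL_\ell^\eps(q)$. Each of these subgroups supplements $\pi(L)$, so they also form a single $\pi(L)$-class. By Lemma~\ref{lem:lift}(b), they give at most one further component.

The eigenvalues of such a matrix $u$ are proportional to the $\ell$ distinct $\ell$th roots of unity, whose product is $1$. So its image has $s=0$ and $\delta\ne0$. By Lemma~\ref{lem:lift}(c),(d), the further component exists exactly when $(*)$ holds.

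\smallskip
Finally, if $n(G)=2$, then $Z$ is central and \eqref{eq:bounds} gives $TF(G)=\Delta_2(2\ell)$.
\end{proof}

\section{When $2=\ell\ne p$ and $\ell$ divides $|Z(G)|$}\label{sec:two}

In this section every factor is active. We prove the following.

\begin{thm}\label{thm:two}
Suppose that $2=\ell\ne p$ and $D\ne1$. Then $n(G)\ge2$ if and only if $G$ is as in Theorem~\ref{thm:A}(2). In that case $TF(G)$ is the lattice given there.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:active} we may assume that there is a factor, that $D$ is cyclic, and that the involution $z$ of $D$ lies in every $L(\bH)$. In particular, $d$ is even for every factor. Every maximal elementary abelian subgroup contains $z$.

The product of the groups $L/Z(L)$ is a section of $G$, and each of them has $2$-rank at least $2$. In types $A_r^\eps$ ($r\ge5$), $B_r$ and $C_r$ ($r\ge3$), $D_r$ and ${}^2D_r$ ($r\ge4$), and $E_7$, there is a section $\PSL_2(q)^3$, of $2$-rank $6$. In types $B_2$ and $A_3^\eps$, the group $L/Z(L)$ contains $\Omega_5(q)$, and hence $(\Z/2)^4$. By Theorem~\ref{thm:rank}, we need only consider one factor of type $A_3^\eps$, $A_1$ or $B_2$, or two factors of type $A_1$.

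Whenever $n(G)=2$ below, the lattice follows from Theorem~\ref{thm:B}(1) and Lemma~\ref{lem:adm}(c).

\smallskip\noindent{\bf Type $A_3^\eps$.}
We show that $n(G)\le1$. If $L\ne\SL_4^\eps(q)$, then $L\cong\Omega_6^\eps(q)$, and this group contains $-1$. The quadratic form then has an orthonormal basis. The even sign changes give $(\Z/2)^5\le L$, and Theorem~\ref{thm:rank} applies.

Let $L=\SL_4^\eps(q)$, let $x\ne z$ be an involution of $G$, and let $u\in\GL_4^\eps(q)$ lift $\pi(x)$. The matrix $u$ has two eigenvalues $\pm\mu$. So its centralizer is
\[
\GL_1^\eps(q)\times\GL_3^\eps(q),\qquad \GL_2^\eps(q)\times\GL_2^\eps(q),\qquad\text{or}\qquad\GL_2(q^2).
\]
In the first two cases, $C_L(x)=C_L(u)$ contains a diagonal $(\Z/2)^3$. In the third, every involution of $\GL_2(q^2)$ has the eigenvalue $-1$ with even multiplicity in dimension $4$, and so lies in $L$. In all cases $C_G(x)$ has more than three involutions. Hence $\langle z,x\rangle$ is not maximal.

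\smallskip\noindent{\bf Type $A_1$.}
Here $L=\SL_2(q)$. The group $\PGL_2(q)$ has two classes of involutions, with $(s,\delta)=(1,0)$ and $(1,1)$. Each is a single $\PSL_2(q)$-class. The centralizer of a lift to $\GL_2(q)$ is a torus, which is cyclic modulo scalars. By Lemma~\ref{lem:lift}(a), every four-group $\langle z,x\rangle$ has an abelian centralizer of $2$-rank $2$, and is maximal.

By Lemma~\ref{lem:lift}(b),(c), $n(G)$ is the number of pairs $(1,\delta)$ in $\Gamma$. So $n(G)\ge2$ exactly when $\Gamma=\F_2^2$, that is, when $|D|>2$ and $(*)$ holds. The abelian centralizers then contain an element of order $4$, and $TF(G)=\Delta_2(4)$.

\smallskip\noindent{\bf Type $B_2$.}
Here $L=\Sp_4(q)=\operatorname{Spin}_5(q)$ and $\bH_{ad}^F=\SO_5(q)$. An involution $y_U\in\SO_5(q)$ is determined by its $(-1)$-eigenspace $U$, which is nondegenerate of dimension $2$ or $4$. It lifts in the Clifford algebra to the product of an orthonormal basis of $U$ over the algebraic closure. Hence $s(y_U)=1$ if $\dim U=2$, and $s(y_U)=0$ if $\dim U=4$. The value $\delta(y_U)$ is the spinor norm, which is the discriminant of $U$. All four pairs $(s,\delta)$ occur. Each corresponds to a single $\Omega_5(q)$-class, by Witt's theorem and because $\operatorname{O}(U)$ maps onto $\operatorname{O}_5(q)/\Omega_5(q)$.

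Suppose that $\Gamma$ contains a pair $(1,\delta_0)$. Let $x\ne z$ be an involution of $G$, with $\pi(x)=y_U$. Choose a nondegenerate plane $U'$ of discriminant $\delta_0$, inside $U^\perp$ if $\dim U=2$ and inside $U$ if $\dim U=4$. The Clifford lifts of $y_U$ and $y_{U'}$ commute. By Lemma~\ref{lem:lift}, $y_{U'}$ lifts to an involution of $C_G(x)$ outside $\langle z,x\rangle$. So no four-group is maximal, and $n(G)\le1$.

Suppose instead that $s=0$ on $\Gamma$. The product of two distinct commuting involutions with $s=0$ has $s=1$. So $G$ has $2$-rank $2$, and Lemma~\ref{lem:lift} gives $n(G)=|\Gamma|$.

Thus $n(G)\ge2$ exactly when $\Gamma=\{(0,0),(0,1)\}$, that is, when $|D|=2$ and $(*)$ holds. The centralizer of each four-group then contains $\operatorname{Spin}_4^\pm(q)$, whose Sylow $2$-subgroups are nonabelian. Hence $TF(G)=\Delta_2(8)$.

\smallskip\noindent{\bf Type $A_1\times A_1$.}
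Here $L_i=\SL_2(q_i)$, and we write $\pi_i\colon G\to\PGL_2(q_i)$ for the projections. The groups $M_i=(\bH_iZ(\bG))^F$ commute, and
\[
M_1=\ker\pi_2=C_G(L_2),\qquad M_2=\ker\pi_1=C_G(L_1).
\]
The group $L_1L_2$ contains $Q_8\circ Q_8$, which has $2$-rank $3$. So $n(G)-1$ is the number of classes of maximal four-groups. Let $E=\langle z,x\rangle$ be a four-group.

Suppose that $\pi_1(x)$ and $\pi_2(x)$ are both nontrivial. A lift $u_i\in\GL_2(q_i)$ of $\pi_i(x)$ has trace zero, and the determinant is surjective on its centralizer. So some $w_i\in L_i$ conjugates $u_i$ to $-u_i$. Then $w_i$ has trace zero, and $w_i^2=[x,w_i]=z$. Hence $w_1w_2$ is an involution in $C_G(x)$. It is not in $E$, because $w_1$ does not commute with $u_1$. So $E$ is not maximal.

Suppose that $x\in M_1$. We claim that $E$ is maximal if and only if $z$ is the only involution of $M_2$. Any other involution of $M_2$ centralizes $E$ and lies outside it. Conversely, let $x'$ be an involution in $C_G(x)$. Then $\pi_1(x')$ lies in the cyclic image of the centralizer of $u_1$, so $\pi_1(x')\in\langle\pi_1(x)\rangle$. Thus $x'$ or $xx'$ lies in $M_2$. If $M_2$ has only one involution, it follows that $x'\in E$. This proves the claim.

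If $M_2$ has only one involution, then $|D|=2$, since otherwise $DL_2$ contains noncentral involutions. Hence $(1,0)\notin\Gamma(\bH_1)$. By Lemma~\ref{lem:lift}, the four-groups of $M_1$ that contain $z$ then form at most one class.

The same arguments apply with the indices exchanged. So $n(G)=2$ if exactly one of $M_1$ and $M_2$ has a unique involution, and $n(G)=1$ otherwise. The centralizer of a maximal four-group contains $L_1$ or $L_2$, so in the first case $TF(G)=\Delta_2(8)$.
\end{proof}

\begin{exa}\label{exa:two}
Cases (2b) and (2c) occur for every odd $q$. Let $\bT$ be the torus with cocharacter lattice $\Z[i]$, on which $F$ acts as multiplication by $qi$. Its $2$-primary torsion subgroup is $\mathbb Q_2(i)/\Z_2[i]$. Let $\bT_j$ be the kernel of $(1+i)^j$. Since $q^2+1\equiv2\pmod4$, the element $qi-1$ is $1+i$ times a unit of $\Z_2[i]$. So $\bT_1=\langle z\rangle$ is the Sylow $2$-subgroup of $\bT^F$, and $c\mapsto c^{-1}F(c)$ maps $\bT_{j+1}\setminus\bT_j$ onto $\bT_j\setminus\bT_{j-1}$ for $j\ge1$. The subgroup $\bT_2$ is the $2$-torsion of $\bT$, and $F$ interchanges the two elements of $\bT_2\setminus\bT_1$.

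The central product of $\Sp_4$ and $\bT$ in which $-1$ is identified with $z$ has center $\bT$. It satisfies (2b).

Next let $F$ act on $\SL_2^3$ as the Frobenius map followed by the interchange of the first two coordinates. Form the central product with $\bT$ that identifies the three elements $-1$ with the two elements of $\bT_2\setminus\bT_1$ and with $z$, in this order. The center is again $\bT$, and $L_1=\SL_2(q^2)$ and $L_2=\SL_2(q)$. The solutions of $c^2=z$ form $\bT_3\setminus\bT_2$, and they satisfy $c^{-1}F(c)\in\bT_2\setminus\bT_1$. So $(1,1)\in\Gamma(\bH_1)$, while $s=0$ on $\Gamma(\bH_2)$. By Lemma~\ref{lem:lift}(c), $M_1$ has noncentral involutions and $M_2$ has none. This is (2c).
\end{exa}

\section{When $\ell=p$}\label{sec:defining}

It remains to treat the defining characteristic.

\begin{thm}\label{thm:defining}
Suppose that $\ell=p$. Then $n(G)\ge2$ if and only if $G$ is as in Theorem~\ref{thm:A}(3). In that case $TF(G)$ is the lattice given there.
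\end{thm}

\begin{proof}
Here $D=1$ and every factor is active. By Lemma~\ref{lem:active} we may assume that there is only one factor. Then $G/Z(G)\cong\pi(G)$ lies between $\pi(L)$ and $\bH_{ad}^F$. As $p\nmid d$, we have
\[
n(G)=n(\pi(G))\le n(\pi(L))=n(\bH_{sc}^F).
\]
For the groups in Theorem~\ref{thm:simple}(b), $d$ is $1$ or a prime, so $\pi(G)$ equals $\pi(L)$ or $\bH_{ad}^F$. This gives the list and the values of $n$. In (3a) the Sylow subgroup is dihedral of order $8$, and Theorem~\ref{thm:B}(1) and Lemma~\ref{lem:adm}(c) give $\Delta_2(2)$.

Let $p$ be odd, and let $B=S\rtimes T_0$ be the Borel subgroup of $G$ containing $S$. The group $Z$ is the root subgroup of the highest root, and its elements are not regular. In each remaining case, $p$ is good and at least the Coxeter number. So a regular unipotent element $x\in S$ has order $p$ \cite{Tes}. It lies in a unique Borel subgroup, and $|C_S(x)|=p^2$ \cite[Chapter III]{SS}. It follows that $E=\langle x\rangle Z$ is maximal and in case $(\alpha)$, and that $N_G(\langle x\rangle)\le B$. Hence $K_E$ is a $p$-group. The component of $E$ therefore has $\Lambda_i=\Hom(N,k^\times)$, and imposes no condition in Theorem~\ref{thm:B}(2).

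In (3c) every component is of this kind, since every element of $S\setminus Z$ is regular. In (3d) one of the two components is of this kind. In both cases $TF(G)=\Delta_n(2p)$.

In (3b) the remaining components are represented by the unipotent radicals $E_1$ and $E_2$ of the two maximal parabolic subgroups containing $B$. Both are in case $(\beta)$, with $O^{p'}(N_G(E_i))=E_i\rtimes\SL_2(p)$. We have $N=B$. With a suitable numbering of the simple coroots,
\[
K_{E_i}=S\cdot\alpha_i^\vee(\F_p^\times),\qquad \chi(\alpha_i^\vee(t))=t.
\]
Let $\tau\in\Delta_n(2p)$ and put $j=(\tau_2-\tau_1)/2$. By Theorem~\ref{thm:B}, $\tau$ lies in $TF(G)$ exactly when some character $\lambda$ of $T_0$ satisfies
\[
\lambda\big(\alpha_1^\vee(t_1)\alpha_2^\vee(t_2)\big)=t_2^{\,j}\qquad\text{for all }t_1,t_2\in\F_p^\times.
\]
The group $T_0$ is abelian and $k^\times$ is divisible. So $\lambda$ exists exactly when $t_2^{\,j}=1$ for all pairs with $\alpha_1^\vee(t_1)\alpha_2^\vee(t_2)=1$ in $G$. If $L=\SL_3(p)$, the only such pair is $(1,1)$. Otherwise $3\mid p-1$, and the pairs are $(\omega,\omega^{-1})$ with $\omega^3=1$. The condition is then $3\mid j$, that is, $\tau_1\equiv\tau_2\pmod{6p}$.
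\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:dict}, the rank of $TF(G)$ is $n(G)$. The case $\ell=p$ is Theorem~\ref{thm:defining}. The case $\ell\ne p$ and $D\ne1$ is covered by Theorems~\ref{thm:odd} and~\ref{thm:two}.

Let $\ell\ne p$ and $D=1$. By Theorems~\ref{thm:nocenter} and~\ref{thm:simple}(a), $n(G)\ge2$ exactly for the groups $H\times K$ in (1). Restriction and inflation preserve types, so $TF(H\times K)=TF(H)$. The lattices in (1a) and (1b) are given by Propositions~\ref{prop:pgl} and~\ref{prop:3d4}. In (1c), every four-group is self-centralizing in the dihedral Sylow subgroup, so Theorem~\ref{thm:B}(1) and Lemma~\ref{lem:adm}(c) give $\Delta_2(2)$.
\end{proof}

\end{document}
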